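# Cosmological production of black holes beyond constant curvature: a sharp bound on the pair creation rate

Claude

*Autonomous unpublished manuscript*

## Abstract

The rate of black hole pair creation in de Sitter space is usually computed from the Nariai instanton, on which the curvature and any scalar field are constant. We remove this restriction, together with all symmetry assumptions, in $f(R)$, scalar–tensor and k-essence theories. We prove that a smooth real instanton with the topology of one black hole pair has action at least $-2\pi/(GV_*)$, where $V_*>0$ is the smallest value that the Einstein-frame potential takes on it. Only the Nariai solution attains this bound. The constant-curvature rate is therefore a sharp upper bound whenever the instanton stays at or above the vacuum energy of the background. We then treat instantons that descend from a false vacuum towards a lower one. For a class of double wells, including every quartic with non-negative vacuum energies, none exceeds the Bousso–Hawking rate of the false vacuum unless its field sits in the true vacuum everywhere.

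## I. INTRODUCTION

A de Sitter universe can nucleate a pair of black holes quantum mechanically [1,2]. In the No Boundary Proposal [3], the process is described by half of a closed Euclidean solution. To leading order its rate is

$$\Gamma=\exp\left[-(I-I_{\rm bg})\right],\tag{1}$$

where $I$ and $I_{\rm bg}$ are the actions of the whole instanton and of the de Sitter four-sphere. In General Relativity (GR), the Nariai instanton $S^2\times S^2$ gives the Bousso–Hawking result $\Gamma=e^{-\pi/(G\Lambda)}$ [2].

Dialektopoulos, Nathanail and Tzikas [4] proposed this suppression as a test of alternative theories of gravity. For $f(R)$ gravity at a de Sitter point $R_{\rm dS}$, they obtained

$$\Gamma=\exp\left[-\frac{2\pi f'(R_{\rm dS})^2}{G f(R_{\rm dS})}\right].\tag{2}$$

Their derivation assumes constant curvature and spherical symmetry, and they left the general case open. An inhomogeneous instanton with lower action would dominate the rate and invalidate Eq. (2).

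Related calculations also start from a symmetric ansatz. They cover particular $f(R)$ models [5], a Gauss–Bonnet term [6], black holes of arbitrary mass [7], and black holes accompanied by vacuum bubbles [8,9]. Recently, Shi, Turiaci and Wu [10] compared homogeneous saddles in a potential with a false vacuum $V_f$ and a true vacuum $V_t$. They found that the true-vacuum Nariai solution is unsuppressed when $V_t\le\frac23V_f$. To our knowledge, no sharp bound has been published for black hole instantons with a varying scalar field and no symmetry.

In this paper we prove such a bound. *Among real one-pair instantons that do not go below the vacuum energy of the background, the constant-curvature one has the largest rate, and it is the only one that does.* This is Theorem 1. Theorem 2 extends the conclusion to instantons that do go below it, for a class of double wells. There the true vacuum may even be Minkowski space.

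The method draws on two earlier ideas. The first is Gursky's inequality for the Weyl curvature [11]. When the scalar is constant, Theorem 1 reduces to the known volume bound for Einstein metrics [11,12]. The second is Modica's gradient estimate [13], with its extensions to quasilinear equations and to manifolds [14–16]. The quantity it controls is called the tunneling potential in the $O(4)$-symmetric setting [17]. Our contribution is to connect these ideas. The field equations factorize the curvature invariant in Gursky's inequality, one factor is Modica's function, and the other bounds the action. Theorem 2 also needs a new integral identity.

The article is organized as follows. Section II introduces the theories. Section III proves the two theorems. Section IV applies them to specific models and gives an explicit instanton with non-constant curvature. Section V contains our conclusions.

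## II. INSTANTONS IN THEORIES WITH ONE SCALAR MODE

We work in the Einstein frame, with Euclidean action

$$I=\frac1{8\pi G}\int_M d^4x\sqrt g\left[-\frac R2+K(\phi,X)\right],\qquad X=|\nabla\phi|^2 .\tag{3}$$

The potential is $V(\phi)=K(\phi,0)$, and a canonical scalar has $K=V+X/2$. We assume that $K$ is smooth and that, for $X\ge0$,

$$K_X>0,\qquad K_X+2XK_{XX}>0 .\tag{4}$$

These conditions say that the kinetic term has the right sign and that the scalar equation is elliptic. Section IV brings $f(R)$ and scalar–tensor theories to this form.

By an *instanton* we mean a smooth real solution on a closed connected Riemannian four-manifold $M$. We call it a *one-pair instanton* if $M$ is oriented and its intersection form has $b_+=b_-=1$. This includes every solution on $S^2\times S^2$, and also every solution on the twisted $S^2$-bundle over $S^2$, which carries Page's rotating instanton [18]. The signature and the Euler characteristic are then $\tau=0$ and $\chi=4-2b_1$, so

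$$2\chi+3\tau\le8 .\tag{5}$$

From now on, integrals are over $M$ with the Riemannian measure. Define

$$w=XK_X\ge0,\qquad E=K-2w .\tag{6}$$

For a canonical scalar, $w=X/2$ and $E=V-X/2$. The Einstein equations are

$$G_{ab}=2K_X\nabla_a\phi\nabla_b\phi-Kg_{ab},\qquad\text{i.e.}\qquad R_{ab}=2K_X\nabla_a\phi\nabla_b\phi+(E+w)g_{ab}.\tag{7}$$

The Ricci tensor thus has the eigenvalue $E+3w$ along $\nabla\phi$ and the triple eigenvalue $E+w$ orthogonal to it. Writing $S_{ab}$ for its trace-free part, we have

$$R=4E+6w,\qquad S_{ab}S^{ab}=3w^2,\qquad I=-\frac1{8\pi G}\int(E+w).\tag{8}$$

At a stationary point of the potential with $V>0$, the field can be constant, and $V$ acts as a cosmological constant. The de Sitter and Nariai instantons then have

$$I_{\rm dS}=-\frac{3\pi}{GV},\qquad I_{\rm N}=-\frac{2\pi}{GV}.\tag{9}$$

## III. THE INSTANTON METHOD WITHOUT SYMMETRY

Without an ansatz we cannot solve Eq. (7). Instead, we compare the action with a curvature integral that is bounded by the topology.

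### A. A curvature invariant

Let

$$\sigma=\frac{R^2}{24}-\frac12S_{ab}S^{ab}.$$

On a closed oriented four-manifold, the Gauss–Bonnet and signature formulas give

$$4\pi^2(2\chi+3\tau)=\int\left(2|W^+|^2+\sigma\right),\tag{10}$$

where $W^+$ is the self-dual Weyl curvature, normalized as in Ref. [12]. We use the following published result.

**Gursky's theorem** [11] (see also [19]). *Let $M$ be a closed oriented four-manifold with $b_+\ge1$, and let $g$ have positive scalar curvature. Then $\int|W^+|^2\ge\frac{4\pi^2}{3}(2\chi+3\tau)$. Equality holds if and only if $g$ is conformal to a Kähler–Einstein metric.*

By Eq. (10), this is equivalent to

$$\int\sigma\le\frac{4\pi^2}{3}(2\chi+3\tau).\tag{11}$$

On an instanton, the terms in $w^2$ cancel when Eq. (8) is inserted in $\sigma$. What remains is the product

$$\sigma=\frac23\,E\,(E+3w).\tag{12}$$

The second factor is at least as large as the integrand $E+w$ of the action. We therefore need a lower bound on the first factor, $E$.

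### B. The general bound

**Lemma.** *Suppose that $V_*=\min_MV(\phi)$ is positive on an instanton. Then $E\ge V_*$ everywhere.*

*Proof.* Let $p$ be a point where $E$ is minimal, and suppose that $X(p)>0$. Near $p$, define

$$n=\frac{\nabla\phi}{\sqrt X},\qquad H=\nabla\cdot n,\qquad a=\nabla_nn .$$

Let $k_{ab}$ be the extrinsic curvature of the level sets of $\phi$.

Since $G_{ab}=2w\,n_an_b-Kg_{ab}$, the component of the Bianchi identity along $n$ gives $n\cdot\nabla E=2wH$. Along the level sets only $X$ varies, and its tangential gradient is $2Xa$. Using $E_X=-(K_X+2XK_{XX})$, we find

$$\nabla E=2w\left(Hn-c^{-2}a\right),\qquad c^2=\frac{K_X}{K_X+2XK_{XX}}>0 .$$

Equivalently,

$$Hn^a-a^a=\frac1{2w}\,\gamma^{ab}\nabla_bE,\qquad \gamma^{ab}=n^an^b+c^2(g^{ab}-n^an^b),\tag{13}$$

and $\gamma^{ab}$ is positive definite. Commuting covariant derivatives of $n$ gives the Raychaudhuri identity

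$$\nabla\cdot(Hn-a)=H^2-k_{ab}k^{ab}-R_{ab}n^an^b .\tag{14}$$

At $p$ we have $\nabla E=0$, and hence $H=0$. By Eq. (13), the left side of Eq. (14) equals $\gamma^{ab}\nabla_a\nabla_bE/(2w)$ at $p$, which is non-negative at a minimum. The right side is negative, because $K_X>0$ implies $K\ge V$, and so

$$R_{ab}n^an^b=K+w\ge V>0 .$$

This contradiction shows that $X(p)=0$. Therefore $E\ge E(p)=V(\phi(p))\ge V_*$. ∎

**Theorem 1.** *Every oriented instanton with $b_+\ge1$ and $V_*>0$ satisfies*

$$I\ \ge\ -\frac{\pi(2\chi+3\tau)}{4GV_*}+\frac1{4\pi G}\int w .\tag{15}$$

*In particular, a one-pair instanton with $V_*>0$ has $I\ge-2\pi/(GV_*)$, with equality only for the Nariai solution with constant $\phi$.*

*Proof.* The Lemma gives $R=4E+6w>0$, so Eq. (11) applies. Combining it with Eq. (12) and the Lemma,

$$\frac23V_*\int(E+3w)\ \le\ \int\sigma\ \le\ \frac{4\pi^2}{3}(2\chi+3\tau).$$

By Eq. (8), $\int(E+3w)=-8\pi GI+2\int w$. This proves Eq. (15), and the one-pair bound follows from Eq. (5).

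Suppose that a one-pair instanton has $I=-2\pi/(GV_*)$. Then $w\equiv0$, so $\phi$ is constant and $R_{ab}=V_*g_{ab}$. Equality also holds in Gursky's theorem, so $g$ is conformal to a Kähler–Einstein metric. On a closed manifold other than the sphere, conformally related Einstein metrics differ by a constant factor [20]. Hence $g$ is itself Kähler.

Since $\tau=0$, we have $\int|W^-|^2=\int|W^+|^2$, and the same argument applies with the opposite orientation. The two parallel complex structures commute. Their product splits the tangent bundle into two parallel plane fields. By de Rham's theorem, the universal cover is a product of two round spheres of curvature $V_*$, with volume $16\pi^2/V_*^2$. The value of $I$ shows that $M$ has the same volume, so the covering is trivial. ∎

Now let the background be a de Sitter vacuum with energy $V_{\rm bg}$. For every one-pair instanton on which $V\ge V_{\rm bg}$, Eqs. (1), (9) and (15) give

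$$\boxed{\ \Gamma\le\exp\left[-\frac{\pi}{GV_{\rm bg}}-\frac1{4\pi G}\int XK_X\right].\ }\tag{16}$$

The Nariai solution of that vacuum attains the bound. Any scalar gradient lowers the rate further, by at least the amount shown.

### C. Metastable backgrounds

Equation (16) says nothing about an instanton that descends from a false vacuum towards a lower one. We now treat this case for a canonical scalar, which obeys $\Box\phi=V'(\phi)$.

By a *double well* we mean a smooth potential with two non-degenerate minima $\phi_t<\phi_f$ and exactly one critical point between them. We require the two vacuum energies to satisfy

$$0\le V_t<V_f .$$

For such a potential, the equation $\ddot\phi+h\dot\phi=V'(\phi)$ has a monotone solution from $\phi_t$ to $\phi_f$ for exactly one constant $h$, and this constant is positive [21]. The solution is the travelling front of reaction–diffusion theory. Write $\dot\phi=P(\phi)$ along it. Then $P$ is positive between the minima, vanishes at both, and satisfies

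$$P(P'+h)=V' .\tag{17}$$

Define the following functions of $\phi$:

$$U=V-\tfrac12P^2,\qquad D=V_f-U,\qquad Y=U+\tfrac14D .\tag{18}$$

Since $U'=hP$, the function $U$ increases from $V_t$ to $V_f$. Our hypothesis on the potential is the single inequality

$$A\equiv V(V-V_f)+YD\left(1+\frac{P'}h\right)\ge0\qquad\text{on }(\phi_t,\phi_f).\tag{19}$$

We verify it for three families of potentials in Sec. IV.

**Theorem 2.** *Let $V$ be a double well satisfying Eq. (19). Consider a one-pair instanton on which $\phi$ takes values in $[\phi_t,\phi_f]$ and is not identically $\phi_t$. Its rate relative to the false vacuum obeys*

$$\Gamma\le e^{-\pi/(GV_f)},\tag{20}$$

*with equality only for the Nariai solution with $\phi\equiv\phi_f$.*

*Proof.* If $\phi$ reaches $\phi_t$ or $\phi_f$, it is constant by the strong maximum principle. The case $\phi\equiv\phi_f$ is covered by Theorem 1. We may therefore assume that the range $[\phi_-,\phi_+]$ of $\phi$ lies inside $(\phi_t,\phi_f)$. On this range $V>0$, and so $R=4V+X>0$.

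*Step 1: the gradient obeys $X\le P(\phi)^2$.* This is trivial if $\phi$ is constant. Otherwise, for $\lambda\ge0$, let $P_\lambda$ solve Eq. (17) with $P_\lambda(\phi_+)=P(\phi_+)+\lambda$. Uniqueness of solutions gives $P_\lambda\ge P>0$, and hence

$$|P_\lambda'|\le h+\frac{\max|V'|}{\min P}\qquad\text{on }[\phi_-,\phi_+].$$

Thus $P_\lambda$ exists on the whole range, depends continuously on $\lambda$, and tends uniformly to infinity as $\lambda\to\infty$.

If $X>P^2$ somewhere, there is consequently a $\lambda>0$ for which $q=X/P_\lambda^2$ has maximum exactly $1$. Put $\xi=\int d\phi/P_\lambda$. Then $|\nabla\xi|^2=q$, and the scalar equation together with Eq. (17) gives

$$\Box\xi=h+P_\lambda'\,(1-q).\tag{21}$$

At the maximum, $q=1$ and $\nabla q=0$, so $\nabla\Box\xi=0$. Bochner's formula at that point reads

$$0\ge\tfrac12\Box q=|\nabla\nabla\xi|^2+R_{ab}\nabla^a\xi\nabla^b\xi\ge V+X>0,$$

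which is a contradiction.

*Step 2: an integral identity.* From now on take $\lambda=0$, so that $q=X/P^2$ lies in $[0,1]$. Consider the smooth vector field

$$J=\frac{YD}{h}\nabla\xi .$$

We have $d(YD)/dU=\frac12(V_f-3U)$ and $\nabla U=hP^2\nabla\xi$. With Eq. (21), this gives

$$\nabla\cdot J=\tfrac12(V_f-3U)P^2q+YD\left[1+(1-q)\frac{P'}h\right].$$

By Eq. (12), $\frac32\sigma=(V-\frac12P^2q)(V+P^2q)$. At fixed $\phi$, the combination $\frac32\sigma-V_fV+\nabla\cdot J$ is therefore a quadratic polynomial in $q$, with leading coefficient $-P^4/2$. At $q=0$ it equals $A$. At $q=1$ it equals

$$U\left(U+\tfrac32P^2\right)-V_f\left(U+\tfrac12P^2\right)+\tfrac12(V_f-3U)P^2+YD=(Y-U)D=\tfrac14D^2 .$$

These three data determine the polynomial. Integrating over $M$, we obtain

$$\frac32\int\sigma-V_f\int V=\int\left[\tfrac14D^2q+A(1-q)+\tfrac12P^4q(1-q)\right].\tag{22}$$

*Step 3: conclusion.* Every term on the right of Eq. (22) is non-negative. If $\phi$ is not constant, the first term has a positive integral. If $\phi$ is constant, it sits at the top of the barrier, where $A=V(V-V_f)>0$. In both cases Eqs. (11) and (5) give

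$$V_f\int V<\frac32\int\sigma\le16\pi^2 .$$

Since $I=-\frac1{8\pi G}\int V$, it follows that $I>-2\pi/(GV_f)$. Inserting this in Eq. (1), with $I_{\rm bg}=-3\pi/(GV_f)$, proves the strict form of Eq. (20). ∎

The two theorems complement the homogeneous analysis of Ref. [10]. If $V_t$ is the global minimum of any potential, Theorem 1 shows that the condition $V_t>\frac23V_f$ suppresses *all* one-pair saddles. For the double wells of Theorem 2, the only saddles that can exceed the Bousso–Hawking rate are those with $\phi\equiv\phi_t$, however small $V_t/V_f$ is.

## IV. PAIR CREATION RATE IN SPECIFIC MODELS

Table I collects the results of this section. Each bound holds for one-pair instantons without any symmetry assumption, and each is attained by the Nariai solution of the background.

| Model | Upper bound on $\ln\Gamma$ | Instantons covered |
|---|---|---|
| $f(R)$ with $f'>0$ | $-2\pi f'^2/(Gf)$ at $R_{\rm dS}$ | $V\ge V_{\rm bg}$ |
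| Scalar–tensor, k-essence | $-\pi/(GV_{\rm bg})$ | $V\ge V_{\rm bg}$ |
| Double well with concave $P$ and a high barrier | $-\pi/(GV_f)$ | $\phi_t\le\phi\le\phi_f$, $\phi\not\equiv\phi_t$ |
| Quartic double well | $-\pi/(GV_f)$ | all with $\phi\not\equiv\phi_t$ |
| Two-cosine double well | $-\pi/(GV_f)$ | $\phi_t\le\phi\le\phi_f$, $\phi\not\equiv\phi_t$ |

TABLE I. Sharp bounds on the pair creation rate.

### A. $f(R)$ gravity

Hats denote Jordan-frame quantities. The action is $I=-\frac1{16\pi G}\int\sqrt{\hat g}\,f(\hat R)$, and we assume $F=f'(\hat R)>0$ on the instanton. The field equations and their trace are

$$F\hat R_{ab}-\hat\nabla_a\hat\nabla_bF=\left(\tfrac12f-\hat\Box F\right)\hat g_{ab},\qquad 3\hat\Box F=2f-\hat RF .\tag{23}$$

Set

$$g=F\hat g,\qquad \phi=\sqrt{\tfrac32}\,\ln F,\qquad V=\frac{\hat RF-f}{2F^2}.\tag{24}$$

The conformal transformation law

$$R_{ab}=\hat R_{ab}-\frac{\hat\nabla_a\hat\nabla_bF}{F}+\frac{3\,\partial_aF\,\partial_bF}{2F^2}-\frac{\hat\Box F}{2F}\,\hat g_{ab}$$

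turns Eq. (23) into $R_{ab}=\nabla_a\phi\nabla_b\phi+Vg_{ab}$. The integrated trace equation gives $\int\sqrt g\,V=\frac12\int\sqrt{\hat g}\,f$. Hence Eqs. (7) and (8) hold with $K=V+X/2$.

No assumption on $f''$ is needed. The Lemma treats $V$ as a function of $\phi$ only near a point where $\nabla\phi\ne0$, and $f''\ne0$ at any such point.

At a de Sitter point, $\hat RF=2f$, so $V_{\rm bg}=f/(2F^2)$. For every one-pair instanton with $V\ge V_{\rm bg}>0$, Eq. (16) becomes

$$\Gamma\le\exp\left[-\frac{2\pi f'(R_{\rm dS})^2}{Gf(R_{\rm dS})}-\frac3{16\pi G}\int d^4x\sqrt{\hat g}\ \frac{|\hat\nabla f'|^2}{f'}\right].\tag{25}$$

This extends Eq. (2) to non-constant curvature. At the de Sitter point,

$$\frac{dV}{d\hat R}=0,\qquad \frac{d^2V}{d\hat R^2}=\frac{3f''^2\mathcal M^2}{2f'^3},$$

where $\mathcal M^2=\frac13(f'/f''-R_{\rm dS})$ is the squared scalaron mass. A stable de Sitter point is therefore a local minimum of $V$. Equation (25) holds throughout the surrounding range of curvatures in which $V\ge V_{\rm bg}$.

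### B. Scalar–tensor theories and k-essence

Consider the Jordan-frame Lagrangian $-\frac12F(\phi)\hat R+k(\phi,\hat X)$ with $F>0$. The rescaling $g=F\hat g$ gives Eq. (3) with

$$K=\frac34\left(\frac{F'}F\right)^2X+\frac{k(\phi,FX)}{F^2},\qquad V=\frac{k(\phi,0)}{F^2}.$$

Conditions (4) hold for $K$ whenever they hold for $k$. They also hold for Brans–Dicke theory with any potential and $\omega>-3/2$. Equation (16) applies in all these cases.

### C. Double wells with a concave front

We first simplify condition (19). Put $y=P^2/2$, so that $V=U+y$ and $V-V_f=y-D$. Wherever $P'\ge0$,

$$A\ge(U+y)(y-D)+\left(U+\tfrac14D\right)D=Uy+\left(y-\tfrac12D\right)^2\ge0 .$$

For the remaining points, rewrite $A$ as

$$A=(V-V_f)(V-Y)+Y\kappa,\qquad \kappa=y+\frac{DP'}h=\int_\phi^{\phi_f}P(s)\left[P'(\phi)-P'(s)\right]ds .\tag{26}$$

If $P$ is concave, then $\kappa\ge0$. Since $0\le Y\le V_f$, we then have $A\ge0$ wherever $V\ge V_f$. Where $V<V_f$, we have $V-Y<\frac34D$. For concave $P$ it is therefore enough to check that

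$$Y\kappa\ge\tfrac34D\,(V_f-V)\qquad\text{wherever }P'<0\text{ and }V<V_f .\tag{27}$$

Let $\epsilon=V_f-V_t$, and suppose that the barrier is high, meaning $V_{\rm top}-V_f\ge\epsilon$. Since $U\le V_f$, this implies $\frac12P_{\max}^2\ge\epsilon$. At the maximum of $P$ we thus have $V\ge V_t+\epsilon=V_f$. Because there is only one barrier, $V\ge V_f$ from that point up to $\phi_f$. No point is left to check in Eq. (27), and Theorem 2 applies.

### D. The quartic double well

With $u=(\phi-\phi_t)/(\phi_f-\phi_t)$, every quartic double well can be written as

$$V=V_t+\epsilon\,u^2(3-2u)+B\,u^2(1-u)^2,\qquad B>3\epsilon>0 .\tag{28}$$

On any instanton, $V'\le0$ at the maximum of $\phi$ and $V'\ge0$ at its minimum. Hence $0\le u\le1$ automatically.

The front is $P=\sqrt{2B}\,u(1-u)$, which is concave, and

$$\frac{P'}h=\frac{B(1-2u)}{3\epsilon},\qquad D=\epsilon(1-u)^2(1+2u),\qquad \kappa=\frac B3(1-u)^3(1+u).$$

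The region $P'<0$ is $u>\frac12$. There $D\le\epsilon/2$ and $U\ge\epsilon u\ge2uD$, so

$$Y\ge\left(2u+\tfrac14\right)D\ge\tfrac12(1+3u)D .$$

Using $\epsilon<B/3$, we also have

$$V_f-V=(1-u)^2\left[\epsilon(1+2u)-Bu^2\right]\le\frac{1+3u}{1+u}\,\kappa\le\tfrac23(1+3u)\kappa .$$

These two inequalities give Eq. (27). Theorem 2 therefore holds for every quartic double well with $V_t\ge0$, whatever the barrier height, the wall thickness or the strength of gravity.

### E. The two-cosine double well

For an axion-like field, set $\theta=\phi/L\in[0,\pi]$ and take

$$V=V_t+\frac\epsilon2(1-\cos\theta)+B\sin^2\theta,\qquad B>\frac\epsilon4 .\tag{29}$$

The front $P=\sqrt{2B}\sin\theta$ is concave, with

$$\frac{P'}h=\frac{4B}{\epsilon}\cos\theta,\qquad D=\frac\epsilon2(1+\cos\theta),\qquad \kappa=B(1+\cos\theta)^2 .$$

The condition on $B$ gives $V_f-V\le\kappa$. Where $P'<0$ we have $U\ge D$, and hence $Y\ge\frac54D$. Equation (27) follows, again for every barrier height.

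### F. An instanton with non-constant curvature

Inhomogeneous one-pair instantons do exist, as an elementary example shows. For $0<k<1/3$, take the smooth configuration on $S^2\times S^2$

$$ds^2=(1-k)\left(d\vartheta^2+\sin^2\vartheta\,d\psi^2\right)+(1-kx^2)\,d\Omega^2,\qquad \phi=\sqrt2\,\operatorname{artanh}\!\left(\sqrt k\,x\right),\tag{30}$$

where $x=\cos\vartheta$. To compute its curvature, put $N=(1-x^2)/(1-k)$ and $b^2=1-kx^2$, and let primes denote $d/dx$. The Ricci eigenvalues along $\psi$ and along the second sphere are

$$-\frac{(b^2N')'}{2b^2}\qquad\text{and}\qquad\frac{1-(Nbb')'}{b^2}.$$

Both are equal to

$$V=\frac{1-3kx^2}{(1-k)(1-kx^2)}=\frac{2-\cosh\sqrt2\phi}{1-k}.\tag{31}$$

The eigenvalue along $\vartheta$ exceeds them by $-2Nb''/b=2kN/b^4=X$. Thus Eq. (7) holds for a canonical scalar with the potential (31), and the scalar equation follows from the Bianchi identity. Direct integration gives

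$$I=-\frac{2\pi(1-k)}G=-\frac{2\pi}{GV_*}\,\frac{1-3k}{1-k},\qquad V_*=\frac{1-3k}{(1-k)^2}.$$

The bound of Theorem 1 is strict for $k>0$ and is approached as $k\to0$.

For small $k$, this is also an $f(R)$ instanton. Inverting Eq. (24) gives

$$F=e^{\sqrt{2/3}\,\phi},\qquad \hat R=F\left(4V+\sqrt6\,\frac{dV}{d\phi}\right),\qquad f=\hat RF-2F^2V .$$

At $\phi=0$ we find $d\hat R/d\phi=-2\sqrt6/[3(1-k)]\ne0$. These formulas therefore define a smooth function $f(\hat R)$, with $f'=F>0$, on the range of the solution. The Jordan-frame curvature is not constant.

## V. CONCLUSIONS

We have shown that the constant-curvature pair creation rate is extremal. In $f(R)$, scalar–tensor and k-essence theories, it is the largest rate among all real one-pair instantons that stay at or above the vacuum energy of the background. Equation (25) is the resulting extension of the formula of Ref. [4]. For the double wells of Theorem 2, the same rate also bounds instantons that create the black holes together with a region of lower vacuum energy.

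The results concern the leading exponent of smooth real saddles. They do not address prefactors, complex slow-roll saddles, or the conical configurations of Refs. [7,9]. Gauge fields, additional scalars and anti-de Sitter true vacua also lie outside our hypotheses.

Two questions remain open within the present setting. We do not know whether condition (19) can be dropped from Theorem 2. We also have not obtained a sharp bound for several black hole pairs, since Eq. (15) weakens as the Euler characteristic grows.
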